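# ITÔ'S FORMULA FOR SYMMETRIC MARKOV PROCESSES BY DUALITY

Claude

*Autonomous unpublished manuscript*

A short duality argument yields a maximal inequality for the functionals $\int_0^t (f\mathcal Lu)(X_s)\,ds$ of a symmetric Markov process. It follows that the stochastic integral against the zero-energy part of $u(X)$ is a limit of Lebesgue integrals, and that the generalized Itô formula of Chen, Fitzsimmons, Kuwae and Zhang is a limit of classical Itô formulas. The formula is obtained for quasi-every starting point and for all times.

**1. Introduction and framework.** Let $X$ be a symmetric Markov process with generator $\mathcal L$ and Dirichlet space $(\mathcal E,\mathcal F)$. When $u\in\mathcal D(\mathcal L)$, the process $u(X)$ is a semimartingale and Itô's formula applies to it. For a general $u\in\mathcal F$, one has only Fukushima's decomposition

$$u(X_t)-u(X_0)=M^u_t+N^u_t,\qquad t\ge0,\tag{1.1}$$

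into a martingale $M^u$ and a continuous additive functional (CAF) $N^u$ of zero energy, whose variation may be infinite. A change of variables formula for $u(X)$ therefore calls for an integral against $N^u$.

Nakao [11] constructed such an integral, and proved an Itô formula for it, by means of an operator from martingales to functionals of zero energy. Chen, Fitzsimmons, Kuwae and Zhang [3] extended his operator by time reversal. Their generalized Itô formula ([3], Theorem 4.7) expands $\Phi(u(X))$ for arbitrary $\Phi\in C^2(\mathbb R^d)$ and $u\in\mathcal F^d$. Its proof passes through progressively additive functionals, a comparison with Nakao's operator, Riemann sum approximations and a refinement of the set of starting points. The errata [4] restrict the formula to times before the lifetime.

Kuwae [10] later developed the calculus from Nakao's operator without time reversal. Walsh [13] and C.-Z. Chen, Ma and Sun [2] extended it to nonsymmetric forms, and Proposition 1.3 of [13] covers all times when $u\in\mathcal F^d$. The shortest of these arguments known to us is the one in [2], where $u$ is bounded. It proves a product rule and then approximates $\Phi$ by polynomials. The product rule rests on the derivation property of energy measures, a uniqueness theorem for functionals of zero energy, and separate computations for the continuous, jump and killing parts of $M^u$. Föllmer's pathwise formula [7] also applies to $u(X)$, but it gives only the sum of the $d$ integrals, and only for almost every starting point; see the introduction of [13].

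In this paper we prove Theorem 4.7 of [3], in its original form for all $t\ge0$, from one inequality. For suitable initial laws $\nu$, bounded $f\in\mathcal F$ and $u\in\mathcal D(\mathcal L)$,

$$\mathbf E_\nu\Big[\sup_{t\le T}\Big|\int_0^t (f\mathcal Lu)(X_s)\,ds\Big|\Big]\le C\big(\|f\|_\infty+\mathcal E(f,f)^{1/2}\big)\,\mathcal E(u,u)^{1/2}.\tag{1.2}$$

The reason is that the left-hand side equals $-\mathcal E(u,fg)$ for a function $g$ whose supremum and energy are bounded by constants (Section 2). The integral against $N^u$ then exists by continuity (Section 3), and the classical Itô formula passes to the limit term by term (Section 4).

The argument needs neither Nakao's operator, the calculus of energy measures nor the Beurling–Deny decomposition, and killing requires no separate treatment. Time reversal and the Lévy system appear only in Theorem 3.3, which checks that our integral is the one defined in [3]. No result of [3] is used. The more general integrators studied there do not occur in the Itô formula, and we do not consider them.

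Several ingredients are borrowed. Approximation from $\mathcal D(\mathcal L)$ under the laws $\mathbf P_\nu$ is how (1.1) is proved in [8], and Bouleau [1] applies the classical Itô formula to such approximations. The second bound in (2.2) below is a version of the Kipnis–Varadhan estimate [9]. Linearizing a supremum by a measurable choice of time is the Kolmogorov–Seliverstov–Plessner device from Fourier analysis. It is also known that Nakao's integral, once constructed, is continuous in $u$ and is characterized by the functional $g\mapsto-\mathcal E(u,fg)$; see [11], [13] and Section 2 of [2]. Our contribution is to prove (1.2) directly, before any integral has been constructed, and to deduce everything else from it.

We work in the setting of [3]. Thus $E$ is a locally compact separable metric space, $m$ is a Radon measure with full support, and $X$ is an $m$-symmetric Hunt process whose Dirichlet form is regular on $L^2(E;m)$. Symmetric right processes on Lusin spaces reduce to this case by [5]. The process is realized on the space of right-continuous paths with left limits (rcll), with shifts $\theta_t$, cemetery $\Delta$ and lifetime $\zeta$.

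Write $(\cdot,\cdot)$ for the inner product of $L^2(E;m)$, and put $\mathcal E_1=\mathcal E+(\cdot,\cdot)$, $R_1=(1-\mathcal L)^{-1}$ and $\mathcal F_b=\mathcal F\cap L^\infty(E;m)$. We also set

$$\mathcal E(u):=\mathcal E(u,u),\qquad \|u\|_{\mathcal F}:=\mathcal E_1(u,u)^{1/2},\qquad \|f\|_b:=\|f\|_\infty+\mathcal E(f)^{1/2}.$$

Elements of $L^2(E;m)$ are represented by Borel functions vanishing at $\Delta$, and elements of $\mathcal F$ by quasi-continuous ones. The unqualified phrase "a.s." means "$\mathbf P_x$-a.s. for quasi-every (q.e.) $x\in E$."

We use the following textbook facts from [8].

(F1) (Theorem 1.4.2 and (3.2.27).) If $f,g\in\mathcal F_b$, then $fg\in\mathcal F_b$ and $\mathcal E(fg)^{1/2}\le\|f\|_b\|g\|_b$. If $u\in\mathcal F^d$ and $\Psi$ is Lipschitz with $\Psi(0)=0$, then $\Psi(u)\in\mathcal F$ and $\mathcal E(\Psi(u))^{1/2}\le\operatorname{Lip}(\Psi)\sum_k\mathcal E(u_k)^{1/2}$.

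(F2) (Theorem 4.2.2 and Section 5.2.) For $u\in\mathcal F$, a.s. the path $u(X)$ is rcll on $[0,\infty[$ with left limits $u(X_{t-})$, and (1.1) holds. The decomposition is linear in $u$. The Revuz measure of $\langle M^u\rangle$ has mass at most $2\mathcal E(u)$, and $\mathbf E_m[(N^u_t)^2]=o(t)$ as $t\downarrow0$. If $u\in\mathcal D(\mathcal L)$, then $N^u_t=\int_0^t\mathcal Lu(X_s)\,ds$, the integral converging absolutely.

(F3) (Theorem 2.2.3 and Lemma 5.1.9.) Let $S_{00}$ be the set of probability measures $\nu$, charging no set of zero capacity, for which there is $U_1\nu\in\mathcal F_b$ with $\int v\,d\nu=\mathcal E_1(U_1\nu,v)$ for all $v\in\mathcal F$. A Borel set that is null for every $\nu\in S_{00}$ has zero capacity. Hence, to prove that a statement holds a.s., it suffices to prove it $\mathbf P_\nu$-a.s. for each $\nu\in S_{00}$. If $A$ is a positive CAF with Revuz measure $\mu$, then

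$$\mathbf E_\nu[A_T]\le(1+T)\,\|U_1\nu\|_\infty\,\mu(E).$$

(F4) (Theorems 2.1.5 and 4.2.5.) Let $B$ be a Borel set of finite capacity, with hitting time $\sigma_B$. Then $e_B(x):=\mathbf E_x[e^{-\sigma_B}]$ is a quasi-continuous element of $\mathcal F$ that equals $1$ q.e. on $B$. It minimizes $\|\cdot\|_{\mathcal F}$ among the functions that are at least $1$ q.e. on $B$, and $\mathcal E_1(e_B,v)\ge0$ whenever $v\in\mathcal F$ and $v\ge0$ q.e. on $B$.

We also use the classical calculus of semimartingales ([12], Chapter II). The continuous martingale part of $M^u$ is denoted by $M^{u,c}$, and $(f*M^u)_t:=\int_0^tf(X_{s-})\,dM^u_s$. As usual, Itô integrals and brackets are taken in versions that do not depend on the initial law (see [6] and Chapter 5 of [8]).

**2. Estimates for additive functionals.** Fix $\nu\in S_{00}$ and $T>0$. The letter $C$ denotes constants that depend only on $\nu$ and $T$. For a process $Z$ and for $h\in L^2(E;m)$, put

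$$\|Z\|_*:=\mathbf E_\nu\Big[\sup_{t\le T}|Z_t|\Big],\qquad A^h_t:=\int_0^th(X_s)\,ds.$$

We first record some standard bounds in the form needed here.

LEMMA 2.1. *For $w\in\mathcal F$ and $h\in L^2(E;m)$,*

$$\mathbf E_\nu\big[[M^w]_T\big]\le C\,\mathcal E(w),\qquad \|w(X)\|_*+\|N^w\|_*\le C\|w\|_{\mathcal F},\tag{2.1}$$

$$\|A^h\|_*\le C\|h\|_{L^1},\qquad \|A^h\|_*\le C\|R_1h\|_{\mathcal F}.\tag{2.2}$$

PROOF. The first bound in each line is (F3), applied to $\langle M^w\rangle$ and to $A^{|h|}$, respectively.

Let $\lambda>0$, $B=\{|w|>\lambda\}$ and $c=\|U_1\nu\|_\infty$. Comparing $e_B$ with $|w|/\lambda$ in (F4) gives $\|e_B\|_{\mathcal F}\le\|w\|_{\mathcal F}/\lambda$. Taking $v=ce_B-U_1\nu$ there gives $\mathcal E_1(e_B,U_1\nu)\le c\|e_B\|_{\mathcal F}^2$. Therefore

$$\mathbf P_\nu\Big(\sup_{t\le T}|w(X_t)|>\lambda\Big)\le e^T\int e_B\,d\nu=e^T\mathcal E_1(e_B,U_1\nu)\le ce^T\lambda^{-2}\|w\|_{\mathcal F}^2 .$$

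Integrating over $\lambda>\|w\|_{\mathcal F}$, we get $\|w(X)\|_*\le(1+ce^T)\|w\|_{\mathcal F}$. The bound on $N^w$ now follows from (1.1) and Doob's inequality.

Finally, if $w=R_1h$, then $h=w-\mathcal Lw$ and so $A^h=A^w-N^w$. Hence $\|A^h\|_*\le T\|w(X)\|_*+\|N^w\|_*\le C\|w\|_{\mathcal F}$. □

The two norms on the right-hand sides of (2.2) are dual to those of $L^\infty$ and $\mathcal F$, and the intersection of these two spaces is an algebra. This observation proves (1.2).

THEOREM 2.2 (Maximal inequality). *For $f\in\mathcal F_b$ and $u\in\mathcal D(\mathcal L)$,*

$$\|A^{f\mathcal Lu}\|_*\le C\,\|f\|_b\,\mathcal E(u)^{1/2}.$$

PROOF. Let $\tau$ be the first time at which the continuous process $|A^{f\mathcal Lu}|$ attains its maximum over $[0,T]$, and let $\xi$ be the sign of $A^{f\mathcal Lu}_\tau$. Define a linear functional on $L^2(E;m)$ by

$$\ell(h):=\mathbf E_\nu[\xi A^h_\tau].$$

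Then $|\ell(h)|\le\|A^h\|_*$ for every $h$, and $\ell(f\mathcal Lu)=\|A^{f\mathcal Lu}\|_*$.

By the second bound in (2.2), the map $R_1h\mapsto\ell(h)$ is a linear functional of norm at most $C$ on the dense subspace $\mathcal D(\mathcal L)$ of the Hilbert space $\mathcal F$. So there is $g\in\mathcal F$ with $\|g\|_{\mathcal F}\le C$ and

$$\ell(h)=\mathcal E_1(R_1h,g)=(h,g)\qquad\text{for all }h\in L^2(E;m).$$

The first bound in (2.2) now gives $|(h,g)|\le C\|h\|_{L^1}$, whence $\|g\|_\infty\le C$. By (F1), $fg\in\mathcal F$ and

$$\|A^{f\mathcal Lu}\|_*=(f\mathcal Lu,g)=-\mathcal E(u,fg)\le\mathcal E(u)^{1/2}\|f\|_b\|g\|_b\le C\|f\|_b\,\mathcal E(u)^{1/2}.\qquad\square$$

REMARK 2.3. The time $\tau$ need not be a stopping time; only its measurability is used. The function $g$ is a signed average of occupation densities. For one-dimensional Brownian motion with local times $L^x_t$, it is $g(x)=\mathbf E_\nu[\xi L^x_\tau]$.

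**3. The stochastic integral.** An *approximating sequence* for $u\in\mathcal F$ is a sequence $u^n\in\mathcal D(\mathcal L)$ with $\sum_n\|u^n-u\|_{\mathcal F}<\infty$. Such sequences exist because $\mathcal D(\mathcal L)$ is dense in $\mathcal F$.

DEFINITION 3.1 (*Stochastic integral*). Given $u\in\mathcal F$, an approximating sequence $(u^n)$ and a Borel function $f$, set

$$(f*N^u)_t=\int_0^tf(X_{s-})\,dN^u_s:=\lim_{n\to\infty}\int_0^tf(X_s)\,\mathcal Lu^n(X_s)\,ds\tag{3.1}$$

whenever the limit exists, and put $\int_0^tf(X_{s-})\,du(X_s):=(f*M^u)_t+(f*N^u)_t$.

This integral is plainly *local*: if $f(X_s)=\tilde f(X_s)$ for almost every $s\le t$ along a given path, then $f*N^u=\tilde f*N^u$ on $[0,t]$ along that path.

PROPOSITION 3.2. *Let $u\in\mathcal F$. Suppose that $f\in\mathcal F_b$, or that $f=\Psi(v)$ with $\Psi\in C^1(\mathbb R^d)$ and $v\in\mathcal F^d$. Then a.s. the limit (3.1) exists locally uniformly on $[0,\infty[$. It is a CAF, does not depend on the approximating sequence, and is linear in $f$ and in $u$. It equals $A^{f\mathcal Lu}$ if $u\in\mathcal D(\mathcal L)$. Moreover, $1*N^u=N^u$ and*

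$$\|f*N^u\|_*\le C\,\|f\|_b\,\mathcal E(u)^{1/2}\qquad\text{for }f\in\mathcal F_b.\tag{3.2}$$

PROOF. If $f\in\mathcal F_b$, Theorem 2.2 gives $\sum_n\|A^{f\mathcal Lu^{n+1}}-A^{f\mathcal Lu^n}\|_*<\infty$ for all $\nu$ and $T$. The convergence follows by (F3), and (3.2) by Fatou's lemma. Likewise, $\sum_n\|N^{u^n}-N^u\|_*<\infty$ by (2.1), so for $f=1$ the limit exists and equals $N^u$.

Let $f=\Psi(v)$, and choose $\Psi^{(j)}\in C^1_c(\mathbb R^d)$ equal to $\Psi-\Psi(0)$ on $\{|y|\le j\}$. Then $\Psi^{(j)}(v)\in\mathcal F_b$ by (F1). Almost surely, the rcll path $v(X)$ is bounded on each interval $[0,T]$, so on that interval $f(X)=\Psi(0)+\Psi^{(j)}(v(X))$ for large $j$. The convergence thus follows from the two preceding cases.

The paths on which the integrals in (3.1) are finite and converge locally uniformly form a set that is stable under the shifts. On this set the limit is continuous and additive, so it is a CAF. Interlacing two approximating sequences shows that they give the same limit. Linearity follows, and for $u\in\mathcal D(\mathcal L)$ we may take $u^n=u$. □

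The rest of this section compares Definition 3.1 with the definition in [3], and is not used in the proof of Theorem 4.1.

On $\{t<\zeta\}$, let $r_t$ be the time-reversal operator: $r_t\omega(s)=\omega((t-s)-)$ for $s<t$, and $r_t\omega(s)=\omega(0)$ for $s\ge t$. For fixed $s$ we have $X_s=X_{s-}$, $\mathbf P_m$-a.e. Hence, by symmetry ([8], Lemma 4.1.2), $r_t$ preserves $\mathbf P_m$ on the events in $\{t<\zeta\}$ that are determined by the path up to time $t$.

Let $f\in\mathcal F_b$ and $u\in\mathcal F$. The martingale $Z=f*M^u$ has jump function $\varphi(x,y)=f(x)(u(y)-u(x))$. With $(N(x,dy),H)$ a Lévy system of $X$, put, for $t<\zeta$,

$$V_t:=\int_0^t\!\!\int_E(f(y)-f(X_s))(u(y)-u(X_s))\,N(X_s,dy)\,dH_s,$$

$$K_t:=\sum_{0<s\le t}(f(X_s)-f(X_{s-}))(u(X_s)-u(X_{s-}))-V_t.$$

Written out for the integrator $N^u$, Definitions 3.3 and 3.8 of [3] define the integral of $f$, $\mathbf P_m$-a.e. on $\{t<\zeta\}$, to be

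$$I_t(f,u):=-\tfrac12\big(Z_t+Z_t\circ r_t+\varphi(X_t,X_{t-})+K_t\big)-\tfrac12\langle M^{f,c},M^{u,c}\rangle_t-\tfrac12V_t .$$

The Itô formula of [3] is stated for a version of this process that is a CAF.

THEOREM 3.3. *Let $f\in\mathcal F_b$ and $u\in\mathcal F$. For every $t>0$, we have $(f*N^u)_t=I_t(f,u)$, $\mathbf P_m$-a.e. on $\{t<\zeta\}$. Any CAF with this property coincides a.s. with $f*N^u$.*

PROOF. The two occurrences of $V_t$ cancel, and $\varphi(X_t,X_{t-})=0$ a.e. Thus

$$I_t(f,u)=-\tfrac12\big(Z_t+Z_t\circ r_t+[M^f,M^u]_t\big).\tag{3.3}$$

Take $\nu=\rho\,m$, where $\rho$ is a bounded, strictly positive probability density. Then $\nu\in S_{00}$, and $\mathbf P_\nu$ has the same null sets as $\mathbf P_m$.

Suppose first that $u\in\mathcal D(\mathcal L)$. Write $\delta_iY=Y_{(i+1)t/n}-Y_{it/n}$ and $S_n=\sum_{i=0}^{n-1}f(X_{it/n})\,\delta_iu(X)$. Reversal exchanges left and right endpoints and changes the sign of the increments. So, a.e. on $\{t<\zeta\}$,

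$$S_n+S_n\circ r_t=-\sum_{i=0}^{n-1}\delta_if(X)\,\delta_iu(X).\tag{3.4}$$

Since $u(X)$ is a semimartingale, $S_n\to Z_t+A_t^{f\mathcal Lu}$ in $\mathbf P_\nu$-probability. The right-hand side of (3.4) tends to $-[M^f,M^u]_t$ in $\mathbf P_\nu$-probability. Indeed, the zero-energy parts do not contribute, by the Cauchy–Schwarz inequality and the bound

$$\mathbf E_m\Big[\sum_i(\delta_iN^w)^2\Big]\le n\,\mathbf E_m\big[(N^w_{t/n})^2\big]\to0,\qquad w\in\mathcal F.$$

Along a subsequence both limits hold $\mathbf P_m$-a.e., and the first may then be composed with $r_t$. As $A^{f\mathcal Lu}_t\circ r_t=A^{f\mathcal Lu}_t$, the limit of (3.4) is

$$Z_t+Z_t\circ r_t+2A^{f\mathcal Lu}_t=-[M^f,M^u]_t .$$

By (3.3), this says that $A^{f\mathcal Lu}_t=I_t(f,u)$.

For general $u$, take an approximating sequence. By (2.1), $\sum_n\mathbf E_\nu[[M^{u^n-u}]_t]<\infty$. Hence $(f*M^{u^n})_t\to Z_t$ and $[M^f,M^{u^n}]_t\to[M^f,M^u]_t$, $\mathbf P_m$-a.e. By (3.3), $A_t^{f\mathcal Lu^n}=I_t(f,u^n)\to I_t(f,u)$ a.e. on $\{t<\zeta\}$, which is the first assertion.

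Let $D$ be the difference of two CAF's with the stated property. Being continuous, and constant after $\zeta$, it vanishes identically $\mathbf P_x$-a.s. for all $x$ outside an $m$-null Borel set $B$. Now let $\nu\in S_{00}$ be arbitrary. By (2.2) with $h=\mathbf 1_B$, we have $\mathbf P_\nu(X_s\in B)=0$ for almost every $s$. For such $s$, the Markov property shows that, $\mathbf P_\nu$-a.s., $D_{s+t}-D_s=D_t\circ\theta_s=0$ for all $t$. Let $s\downarrow0$ and apply (F3). □

REMARK 3.4. The integrands in Theorem 4.7 of [3] are reduced to $\mathcal F_b$ by localization. One takes finely open sets $G_j$ whose exit times $\tau_{G_j}$ increase to $\zeta$, and $f_j\in\mathcal F_b$ with $f=f_j$ q.e. on $G_j$. The integral of $f$ is then defined on $[0,\tau_{G_j}[$ to be that of $f_j$. Since (3.1) is local, it produces the same process on $[0,\zeta[$. For $f=\Psi(v)$, Proposition 3.2 shows in addition that this process extends to a CAF on $[0,\infty[$, and the extension is unique by continuity. So the integrals in the next theorem are those of [3].

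**4. Itô's formula.** We write $\Phi_k$ and $\Phi_{ij}$ for the first and second partial derivatives of $\Phi$.

THEOREM 4.1 (Generalized Itô formula). *Let $u=(u_1,\dots,u_d)\in\mathcal F^d$ and $\Phi\in C^2(\mathbb R^d)$. For q.e. $x\in E$, the following identity holds $\mathbf P_x$-a.s., simultaneously for all $t\in[0,\infty[$:*

$$\begin{aligned}
\Phi(u(X_t))-\Phi(u(X_0))
={}&\sum_{k=1}^d\int_0^t\Phi_k(u(X_{s-}))\,du_k(X_s)\\
&+\frac12\sum_{i,j=1}^d\int_0^t\Phi_{ij}(u(X_{s-}))\,d\langle M^{u_i,c},M^{u_j,c}\rangle_s\\
&+\sum_{0<s\le t}Q\big(u(X_{s-}),u(X_s)\big),
\end{aligned}\tag{4.1}$$

*where $Q(a,b):=\Phi(b)-\Phi(a)-\sum_k\Phi_k(a)(b_k-a_k)$. The last sum in (4.1) converges absolutely.*

PROOF. The formula is linear in $\Phi$, and for affine $\Phi$ it reduces to (1.1). Changing $\Phi$ outside $\{|y|\le j\}$ affects no term before the time $\inf\{t:|u(X_t)|\ge j\}$, and a.s. these times tend to infinity with $j$. After subtracting an affine function and multiplying by a cutoff, we may therefore assume that $\Phi\in C_c^2(\mathbb R^d)$ and $\nabla\Phi(0)=0$. By (F3) and right continuity, it is enough to prove (4.1) $\mathbf P_\nu$-a.s. at a fixed time $t=T$, for a fixed $\nu\in S_{00}$.

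Choose an approximating sequence $(u^n_k)$ for each $u_k$, and put $u^n=(u_1^n,\dots,u^n_d)$, $Y^n=u^n(X)$ and $Y=u(X)$. By (2.1), $\mathbf P_\nu$-a.s.,

$$\sup_{s\le T}|Y^n_s-Y_s|\to0\qquad\text{and}\qquad\sum_{n,k}[M^{u^n_k-u_k}]_T<\infty.\tag{4.2}$$

By (F2), $Y^n$ is a semimartingale, and (4.1) with $u^n$ in place of $u$ is the classical Itô formula. Its left-hand side converges by (4.2). We show that each term on the right converges in $\mathbf P_\nu$-probability to the corresponding term for $u$. Fix $k$, and write $f^n=\Phi_k(u^n)$ and $f=\Phi_k(u)$. By (F1), these functions lie in $\mathcal F_b$, and their norms $\|\cdot\|_b$ have a common bound $\beta$.

(i) *Zero-energy integrals.* For any $v\in\mathcal D(\mathcal L)$,

$$f^n*N^{u^n_k}-f*N^{u_k}=f^n*N^{u^n_k-v}+A^{(f^n-f)\mathcal Lv}+f*N^{v-u_k}.$$

The middle term tends to zero uniformly on $[0,T]$ by (4.2). It is dominated by $2\beta A_T^{|\mathcal Lv|}$, which is integrable by (2.2). Applying (3.2) to the other two terms, we obtain

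$$\limsup_{n\to\infty}\|f^n*N^{u^n_k}-f*N^{u_k}\|_*\le2C\beta\,\mathcal E(u_k-v)^{1/2}.$$

The right-hand side can be made arbitrarily small by the choice of $v$.

(ii) *Martingale integrals.* We have

$$f^n*M^{u^n_k}-f*M^{u_k}=f^n*M^{u_k^n-u_k}+(f^n-f)*M^{u_k}.$$

By the Itô isometry, both terms tend to zero in $L^2(\mathbf P_\nu)$ at time $T$: the first by (2.1), the second by (4.2) and dominated convergence.

(iii) *Brackets.* Since $\langle M^{w,c}\rangle\le[M^w]$ for $w\in\mathcal F$, (4.2) and the Kunita–Watanabe inequality show that $d\langle M^{u^n_i,c},M^{u^n_j,c}\rangle$ converges to $d\langle M^{u_i,c},M^{u_j,c}\rangle$ in total variation on $[0,T]$. The integrands $\Phi_{ij}(Y^n_{s-})$ are bounded and converge uniformly to $\Phi_{ij}(Y_{s-})$. So the integrals converge.

(iv) *Jumps.* By (4.2), $Q(Y^n_{s-},Y^n_s)\to Q(Y_{s-},Y_s)$ for every $s\le T$. Write $\delta Y_s=Y_s-Y_{s-}$. By Taylor's formula, $|Q(Y^n_{s-},Y^n_s)|$ is at most a constant, depending only on $\Phi$, times

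$$|\delta Y^n_s|^2\le2|\delta Y_s|^2+2\sum_l|\delta(Y^l-Y)_s|^2 .$$

The right-hand side does not depend on $n$. Since $w(X)$ and $M^w$ have the same jumps, its sum over $s\le T$ is at most

$$2\sum_k[M^{u_k}]_T+2\sum_{l,k}[M^{u^l_k-u_k}]_T,$$

which is finite by (4.2). By dominated convergence, the sums of jumps converge and the limiting sum is absolutely convergent.

Letting $n\to\infty$ in the classical formula now gives (4.1). □
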